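\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\sf #1}\par\medskip}
\newcommand{\stat}[2]{\par\medskip{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{{\sl Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\noindent
{\bf IRREDUCIBLE REPRESENTATIONS OF $U'_q({\rm so}_n)$ AT ROOTS OF UNITY\\
OF ARBITRARY PARITY AND SPRINGER FIBRES}

\vskip 20pt
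\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the nonstandard $q$-deformation $U'_q({\rm so}_n)$ for all $n\ge3$ when $q$ is a root of unity. Its center and the largest dimension of its irreducible representations are found for every such $q\ne\pm1$. For $q^4\ne1$ we count the irreducible representations with any given central character (up to sign automorphisms if the order of $q$ is even). Their number is the dimension of a space of invariants in the cohomology of a Springer fibre. The order of $q$ may be odd or even, and it may be small compared with $n$. When the order is divisible by 4, the invariants are taken under reflection subgroups of the Weyl group which need not be parabolic. No localization theorem is used: the count is derived from the singularities of the center.
\end{abstract}

\sect{1. INTRODUCTION}

The algebra $U'_q({\rm so}_n)$ of Gavrilik and Klimyk [1] has generators $I_{21},I_{32},\dots,I_{n,n-1}$. Two generators commute unless they are neighbours in this list, and neighbours $I,J$, taken in either order, satisfy
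$$
I^2J-(q+q^{-1})IJI+JI^2=-J.
$$
It is the Nelson--Regge algebra of $2+1$ gravity and the basic example of a quantum symmetric pair coideal subalgebra. Havl\'\i\v cek, Klimyk and Po\v sta [2] named the main problems about it. Two of them concern us here:
\medskip

(a) to describe the center, and in particular to decide whether the known Casimir elements generate it;

(b) to classify the irreducible finite dimensional representations.
\medskip

For $q$ not a root of unity, (b) was solved for $n=4$ in [2] and for all $n$ by Iorgov and Klimyk [3]. Wenzl [4] gave a second proof by means of Verma modules, which also covers certain classes of representations at roots of unity.

For $q$ a root of unity, extra central elements were found in [5], families of representations of Gel'fand--Tsetlin type were constructed in [6], and the case $n=3$ was studied in [7]. The work closest to ours is that of Song and Zhang [8], who extended the theory of De Concini, Kac and Procesi [9] to quantum symmetric pairs at roots of unity of odd order. They found the center and the largest dimension of an irreducible representation, and they attached a twisted conjugacy class to each irreducible representation. One then has to determine how many irreducible representations lie over a given central character, and to treat even orders.

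For Lie algebras in large characteristic the corresponding number is the Euler characteristic of a Springer fibre. This was conjectured by Lusztig and proved by Bezrukavnikov, Mirkovi\'c and Rumynin [10] through localization on the flag variety. For Drinfeld--Jimbo algebras, see [11] for localization and [12] for the center at roots of unity of either parity.

We obtain the following results.
\medskip

(I) The center of $U'_q({\rm so}_n)$ and the largest dimension of its irreducible representations are determined for every root of unity $q\ne\pm1$ (Theorem 1). A central character is given by an upper unitriangular matrix $S$ and a compatible value $\lambda$ of the ordinary Casimir elements. This settles (a) at roots of unity; the case of odd order is contained in [8].

(II) Regarded as a bilinear form, $S$ determines a reductive group $H$ and a nilpotent element $e$ of its Lie algebra, with Springer fibre $\cB_e$. The value $\lambda$ determines a reflection subgroup $W_\lambda$ of the Weyl group of $H$. If $q$ has odd order, there are exactly
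$$
\dim H^*(\cB_e)^{W_\lambda}
$$
irreducible representations with this central character (Theorems 3 and 4).

(III) If $q$ has even order and $q^4\ne1$, the same formula holds whenever the graph of nonzero entries of $S$ is connected. For arbitrary $S$, the number of irreducible representations up to even sign changes is $\dim H^*(\cB_e)^{W_\lambda\times D_S}$, where $D_S$ is a group of sign matrices fixing $S$ (Theorem 4).
\medskip

Thus (II) and (III) answer the enumerative part of (b). We do not obtain matrices for the representations, nor their dimensions at singular points of the center. For $q=\pm{\rm i}$ our formulas are proved only as lower bounds.

The main step is a result on noncommutative crepant resolutions in the sense of Van den Bergh [13], possibly twisted by a Brauer class (Theorem 2). If a function is smooth on Grothendieck's resolution, then dividing the noncommutative resolution by it preserves finiteness of the global dimension. The number of irreducible representations at a point is then an Euler integral of the same numbers at nearby points. When 4 divides the order of $q$, there are singular points with no such function. These are reached by translation functors.

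In sections 2--5 $q$ is any root of unity other than $\pm1$. From section 6 on we suppose that $q^4\ne1$. Cohomology has rational coefficients.

\sect{2. THE ALGEBRA $U'_q({\rm so}_n)$ AND ITS EXTENSION}

Let $n\ge3$, $r=\lfloor n/2\rfloor$ and $U=U'_q({\rm so}_n)$. Let $N\ge2$ be the order of $q^2$ and put $\eps=q^N$. Thus $\eps=1$ if $q$ has odd order, and $\eps=-1$ otherwise. Fix $q^{1/2}$ and write $[x,y]_q=q^{1/2}xy-q^{-1/2}yx$.

We use the elements $x_{ij}=x_{ji}=(q-q^{-1})I_{ji}$, $i<j$, and put $x_i=x_{i,i+1}$. For $i<j<k$, we call $(x_{ij},x_{jk},x_{ik})$ and its cyclic permutations {\it triples}. The defining relations of $U$ are
$$
[x,y]_q=(q-q^{-1})z\quad\hbox{for every triple }(x,y,z), \eqno(1)
$$
$$
[x_{ij},x_{kl}]=[x_{il},x_{jk}]=0,\qquad
[x_{jl},x_{ik}]=(q-q^{-1})(x_{ij}x_{kl}-x_{jk}x_{il}), \eqno(2)
$$
where $i<j<k<l$. The ordered monomials in the $x_{ij}$ form a basis [6].

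Give $x_{ij}$, $i<j$, the degree $(j-i)(n-j+i)$. The right hand sides of (1) and (2) then have smaller degree than the left hand sides. So ${\rm gr}\,U$ is a quantum affine space: $x_{ia}x_{ib}=qx_{ib}x_{ia}$ if $i,a,b$ are in cyclic order, and generators without a common index commute.

If $\eps=1$, put $\hat U=U$ and $g_i=1$. If $\eps=-1$, let $\hat U$ be the crossed product obtained by adjoining to $U$ elements $g_1,\dots,g_{n-1}$ of degree 0 such that
$$
g_i^2=1,\qquad g_ix_j=\eps x_jg_i,\quad g_ig_j=\eps^Ng_jg_i\quad\hbox{for }|i-j|=1,
$$
and $g_i$ commutes with the other $x_j$ and $g_j$. Conjugation by products of the $g_i$ gives the {\it even sign changes} $x_{ij}\mapsto\sigma_i\sigma_jx_{ij}$, where $\sigma_i=\pm1$ and $\prod\sigma_i=1$.

If $\eps=-1$ and $n$ is even, then $\zeta=g_1g_3\cdots g_{n-1}$ is a central involution, and $A$ will denote either of the two direct factors $\hat U/(\zeta\mp1)$. In all other cases $A=\hat U$.

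Define the polynomial $T_N$ by $T_N(u+u^{-1})=u^N+u^{-N}$. For $i<j$ put
$$
\omega=q^{-N^2/2},\qquad g_{ij}=\omega^{j-i-1}g_i\cdots g_{j-1},\qquad X_{ij}=T_N(x_{ij})g_{ij}.
$$
Then $g_{ij}^2=1$, and $g_{ik}=\omega g_{ij}g_{jk}$ together with its cyclic permutations.

\stat{Proposition 1}{The $X_{ij}$ generate a central polynomial subalgebra $Z_0$ of $\hat U$. The algebra $A$ is prime, has finite global dimension, and is free of finite rank over $Z_0$. The bimodule $\Hom_{Z_0}(A,Z_0)$ is isomorphic to $A$. The center of $A$ has rank at most $N^r$ over $Z_0$.}

\pf Two members $x,y$ of a triple satisfy $x^2y-(q+q^{-1})xyx+yx^2+(q-q^{-1})^2y=0$. The conic $a^2-(q+q^{-1})ab+b^2+(q-q^{-1})^2=0$ is parametrized by $a=qu+q^{-1}u^{-1}$, $b=u+u^{-1}$, so its equation divides $T_N(a)-\eps T_N(b)$. Hence
$$
T_N(x)y=\eps\,yT_N(x). \eqno(3)
$$
A generator $x_k$ either commutes with $x_{ij}$ or lies in a triple with it. It follows that $X_{ij}$ is central. Passing to ${\rm gr}\,\hat U$, we see that the global dimension is finite, that $Z_0$ is a polynomial ring, and that the monomials $x^kg$ form a $Z_0$-basis. Here $0\le k_{ij}<N$ and $g$ is a product of distinct $g_i$ (or $g=1$ if $\eps=1$).

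We next study central monomials of ${\rm gr}\,A$, reading indices modulo $n$. Let $\phi_i(j)$ be the sum of the $k_{ia}$ with $i,a,j$ in cyclic order, minus the sum of those with $i,j,a$ in cyclic order. Put $\Omega_{ij}=\phi_i(j)+\phi_j(i)$ and $\Omega_{ii}=0$. Then $x^kx_{ij}=q^{\Omega_{ij}}x_{ij}x^k$, and
$$
\Omega_{ij}-\Omega_{i,j+1}-\Omega_{i+1,j}+\Omega_{i+1,j+1}=2(k_{i+1,j+1}-k_{ij}).
$$
If $x^kg$ is central, then $q^{\Omega_{ij}}=\sigma_i\sigma_j$ for some signs $\sigma_i$. Therefore $k_{i+1,j+1}\equiv k_{ij}$ modulo $N$. Rotation has $r$ orbits on unordered pairs, so there are at most $N^r$ possibilities for $k$ modulo $N$. Moreover $k$ determines $g$, because a product of the $g_i$ which commutes with $U$ is a scalar in $A$. This gives the bound on the rank. It also shows that, modulo scalars, the group of central Laurent monomials is torsion free. Hence ${\rm gr}\,A$ is prime, and so is $A$.

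Let $\tau:\hat U\to Z_0$ be the coefficient of the basis element $\prod x_{ij}^{N-1}$. This monomial is central in ${\rm gr}\,\hat U$, so on ${\rm gr}\,\hat U$ the form $\tau(ab)$ is symmetric. Its Gram matrix there is a monomial matrix with constant entries. Thus the form is perfect on $\hat U$, and $\tau(ab)=\tau(\eta(b)a)$ for a filtered automorphism $\eta$ with ${\rm gr}\,\eta=1$. In particular $\eta(g_i)=g_i$ and $\eta(x_i)-x_i$ has degree 0. The map $\eta$ commutes with all changes of signs of the generators of $\hat U$. This forces $\eta(x_i)=x_i$. So $\eta=1$.\done

Replace $q$ by $qe^\hbar$ in (1) and (2), and keep the relations involving the $g_i$. As in [9], the center of $\hat U$ acquires the Poisson bracket $\{a,b\}=\lim_{\hbar\to0}\hbar^{-1}[a,b]$.

We identify $Z_0$ with $\C[\cX]$, where $\cX$ is the space of upper unitriangular matrices $S$ with entries $X_{ij}$. The limit $q\to1$ of (1) and (2) is the Dubrovin--Ugaglia bracket on $\cX$. Its generic symplectic leaves have codimension $r$. The coefficients of $\det(S+tS^T)$ and, for even $n$, the Pfaffian of $S-S^T$ are Poisson central [14].

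\stat{Lemma 1}{$Z_0$ is a Poisson subalgebra, and its bracket is $N^2$ times the Dubrovin--Ugaglia bracket.}

\pf Let $(x,y,z)$ be a triple. Let $g,g',\omega gg'$ be the corresponding elements $g_{ij}$, and $X,Y,Z$ the corresponding $X_{ij}$. We realize the triple by difference operators:
$$
x=u+u^{-1},\qquad y=y_++y_-,\qquad z=q^{1/2}(y_+u+y_-u^{-1}),
$$
$$
uy_\pm=q^{\pm1}y_\pm u,\qquad
y_\mp y_\pm=1+\frac{\delta}{(u-u^{-1})(q^{\pm1}u-q^{\mp1}u^{-1})},
$$
where $\delta$ is a central variable. This is the Gel'fand--Tsetlin realization of $U'_q({\rm so}_3)$. Its image is a domain which contains $\delta$ and, on setting $\delta=0$, has a quotient of Gelfand--Kirillov dimension 2. So the image has dimension at least 3, and the realization is faithful. The element $g$ multiplies $y_\pm$ by $\eps$, and $g'$ multiplies $u$ by $\eps$.

By (3), a component of $T_N(y)$ which shifts $u$ by $q^k$ has $q^k=\eps$. Also $k\equiv N$ modulo 2 and $|k|\le N$, so $k=\pm N$. The same applies to $T_N(z)$. With $v=u^Ng$ and $Y_\pm=y_\pm^Ng'$ we get
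$$
X=v+v^{-1},\qquad Y=Y_++Y_-,\qquad Z=vY_++v^{-1}Y_-.
$$
After deformation $vy_\pm=e^{\pm N\hbar}y_\pm v$ and $vg'=g'v$. Therefore
$$
\{X,Y\}=N^2(v-v^{-1})(Y_+-Y_-)=N^2(2Z-XY).
$$
So the two brackets agree on all pairs $X_{k,k+1},X_{ij}$. The $X_{k,k+1}$ generate $Z_0$ under products and brackets, and the Jacobi identity gives the rest.\done

\sect{3. THE VARIETY OF CENTRAL CHARACTERS}

Let $\T=(\C^*)^r$. Let $\cW$ be the group generated by permutations of the coordinates, inversions $u_j\mapsto u_j^{-1}$, and changes of signs of the coordinates. If $n$ is even, only an even number of signs may be changed. Put $\Lambda=\T/\cW$. In the coordinates $u_j+u_j^{-1}$ this is the quotient of $\C^r$ by the Weyl group of ${\rm so}_n$, so it is an affine space.

The group ${\rm SL}_n$ acts on itself by congruence, $S\mapsto hSh^T$. For $v\in\T$ let $s(v)$ be the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&v_j\\-v_j^{-1}&0\end{smallmatrix}\right)$, followed by 1 if $n$ is odd. The closed orbits are those of the $s(v)$. The quotient map $\kappa:{\rm SL}_n\to\Lambda$ sends $S$ to the class of the point $v$ for which
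$$
\det(S+tS^T)=(1+t)^{n-2r}\prod_j(t-v_j^2)(t-v_j^{-2})
$$
and, for even $n$, ${\rm Pf}(S-S^T)=\prod_j(v_j+v_j^{-1})$. We call $S\in\cX$ a {\it block matrix} if its only nonzero entries above the diagonal are among the $X_{2j-1,2j}$. For such a matrix we may take $v_j+v_j^{-1}=X_{2j-1,2j}$.

Define a map $\T\to\T$ by
$$
u\mapsto v,\qquad v_j=\gamma_j\,(q^{\,j-n/2}u_j)^N. \eqno(4)
$$
Here $\gamma_j=1$ if $\eps=1$. If $\eps=-1$, the $\gamma_j$ are arbitrary signs, except that for even $n$ their product is the value of $\zeta$ on $A$. The map (4) descends to a finite flat map ${\rm Fr}:\Lambda\to\Lambda$ of degree $N^r$. We put
$$
\cZ=\{(S,\lambda)\in\cX\times\Lambda:\ \kappa(S)={\rm Fr}(\lambda)\}.
$$

Let $z=(S,\lambda)\in\cZ$, choose $u\in\T$ over $\lambda$, and define $v$ by (4). Congruence is conjugation on the coset ${\rm SL}_n\vartheta$, where $\vartheta(h)=(h^T)^{-1}$. After conjugation, the Jordan decomposition of $S\vartheta$ has the form $s(v)\vartheta\cdot\exp e$. Here $e$ is a nilpotent element in the Lie algebra of the stabilizer
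$$
H={\rm SO}_a\times{\rm Sp}_b\times\prod{\rm GL}_{c_i}
$$
of $s(v)$. The indices $j$ with $v_j^2=-1$ belong to the first factor and those with $v_j^2=1$ to the second. The Weyl group $W$ of $H$ is the stabilizer of $v$ in $\cW$. Let $W_\lambda$ be the stabilizer of $u$. Both act on ${\rm Lie}\,\T=\C^r$ as reflection groups, and in this sense $W_\lambda\subset W$.

Let $\cB_e$ be the variety of Borel subalgebras of ${\rm Lie}\,H$ containing $e$. Let $D_S$ be the group of diagonal matrices in ${\rm SL}_n$ which have entries $\pm1$ and fix $S$. It lies in the centralizer of $e$ in $H$, so it acts on $\cB_e$. Let $\ft\subset\C^r$ be the Cartan subalgebra of the derived algebra of ${\rm Lie}\,H$, and let $\cS$ be a $D_S$-stable Slodowy slice at $e$ in this derived algebra. Put
$$
Y=\cS\times_{\ft/W}\ft/W_\lambda .
$$
The Kazhdan action of $\C^*$ contracts $Y$ to a point, which we denote by 0. The variety $Y$ is a complete intersection. It is smooth over the regular elements of $\cS$, whose complement has codimension at least 3. Hence $Y$ is normal and Gorenstein.

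\stat{Proposition 2}{The analytic germ $(\cZ,z)$ is $D_S$-equivariantly isomorphic to $(Y\times\C^k,0)$ for some $k$. The field $\kappa^*\C(\Lambda)$ is algebraically closed in $\C(\cX)$. Consequently $\cZ$ is normal, and $\cZ$ and $\cZ\times_\Lambda\T$ are irreducible.}

\pf We first show that $\cX$ is transversal to all orbits. A matrix $\eta$ orthogonal to the tangent space of $\cX$ and to all $\xi S+S\xi^T$, $\xi\in{\rm gl}_n$, is lower triangular and satisfies $\eta S^T=-\eta^TS$. The left side is lower triangular and the right side is upper triangular. Their diagonals are ${\rm diag}\,\eta$ and $-{\rm diag}\,\eta$. So both sides vanish and $\eta=0$. Transversality in ${\rm SL}_n$ follows.

Let $\mathfrak z$ be the center of ${\rm Lie}\,H$. By Luna's slice theorem, the germ $({\rm SL}_n,S)$ is the product of the orbit of $S$ and $\cS\times\mathfrak z$, and $\kappa$ becomes the natural map to $\ft/W\times\mathfrak z$. By transversality, the projection of $\cX$ to $\cS\times\mathfrak z$ is a submersion. Since (4) is \'etale, ${\rm Fr}$ is locally the map $\ft/W_\lambda\times\mathfrak z\to\ft/W\times\mathfrak z$. All choices can be made equivariant under the finite group $D_S$. This proves the first assertion.

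Let $\phi\in\C[\cX]$ be integral over $\kappa^*\C[\Lambda]$. At $S=1$ the local model of $\kappa$ is the adjoint quotient of ${\rm so}_n$. As $\phi$ is locally constant on fibres, it is a holomorphic function of $\kappa$ near 1. Its restriction to block matrices is therefore a polynomial invariant under the Weyl group of ${\rm so}_n$. So $\phi\in\kappa^*\C[\Lambda]$, and the remaining assertions follow.\done

We shall use the following facts from Springer theory [15, 16]. Let $\tilde Y$ be Grothendieck's simultaneous resolution over $\cS$, and let $\pi:\tilde Y\to Y$ be the natural map.
\medskip

(A) The map $\tilde Y\to\ft$ is smooth and topologically trivial. The variety $\tilde Y$ and all the fibres have the cohomology of $\cB_e$. The resulting monodromy action of $W$ is the Springer action, normalized to be trivial on $H^0$. Also $R\Gamma(\tilde Y,\cO)=\C[\cS\times_{\ft/W}\ft]$.

(B) $H^*(\cB_e)$ lies in even degrees, and $H^*(\tilde Y)$ is spanned by Chern characters of algebraic coherent sheaves. Indeed, $\tilde Y$ is paved by affine bundles over the components of the fixed point variety of $\C^*$, and the homology of that variety is algebraic by [16].

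(C) The complex $(R\pi_*\Q)^{W_\lambda}$ is the intersection cohomology complex of $Y$, normalized to be $\Q$ on the smooth locus.
\medskip

On $Y$ and on $\cZ$, let $\beta$ denote the Euler characteristic of the stalks of the intersection cohomology complex. By Proposition 2, (B) and (C),
$$
\beta(z)=\dim H^*(\cB_e)^{W_\lambda}. \eqno(5)
$$

\sect{4. THE CENTER}

We need two known results. First, Gavrilik and Iorgov [17] constructed Casimir elements and computed their eigenvalues. These give a homomorphism $C\mapsto\hat C$ from $\C[\Lambda]$ to the center of $U$, with coefficients in $\C[q^{\pm1/2},(q-q^{-1})^{-1}]$. For generic $q$, the element $\hat C$ acts on the classical type representation with highest weight $(m_j)$ by $C(u)$, where $u_j={\rm i}q^{m_j+n/2-j}$.

Second, Wenzl [4] constructed the Verma module $M$. It is generated by a highest weight vector on which $x_{2j-1}$ acts by $w_j+w_j^{-1}$. We regard $q^{1/2}$ and the $w_j$ as variables and invert them, as well as $q-q^{-1}$. Then $M$ is free over this ring. Over the field of fractions it has the character of a Verma module of ${\rm so}_n$, and $x_{2j-1}$ acts in degree $d\in\Z^r$ by $q^{d_j}w_j+q^{-d_j}w_j^{-1}$. The highest weights $w_j={\rm i}q^{m_j}$ are Zariski dense. So $\hat C$ acts on $M$ by $C(u)$, where $u_j=q^{n/2-j}w_j$.

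\stat{Theorem 1}{The center of $A$ is $\C[\cZ]$; it is generated by the $X_{ij}$ and the $\hat C$. The algebra $A$ is Azumaya exactly over the smooth locus of $\cZ$. If $\eps=-1$, the center of $U$ consists of the central elements of $\hat U$ fixed by all changes of signs of the $g_i$. The largest dimension of an irreducible representation, both of $A$ and of $U$, is
$$
m=N^{\lfloor(n-1)^2/4\rfloor}\ \ \hbox{if }\eps=1,\qquad
m=2^{\lfloor(n-1)/2\rfloor}N^{\lfloor(n-1)^2/4\rfloor}\ \ \hbox{if }\eps=-1.
$$}

\pf We first construct some modules. Invert also all the elements $q^{2k}w_j^2-1$, $k\in\Z$. By the cubic relations, each generator then sends a weight vector of $M$ to a sum of weight vectors. So $M$ is $\Z^r$-graded. Specialize $q$ to our root of unity and $w$ to a generic point, keeping the grading.

Suppose that $\{i,j\}$ is not one of the blocks $\{2k-1,2k\}$. As in Lemma 1, relation (3) shows that each homogeneous component of $T_N(x_{ij})$ has $d_k=\pm N$ for the blocks meeting $\{i,j\}$, and $d_k=0$ for the others. The components of a generator have $|d_k|\le1$. Hence each component of $T_N(x_{ij})$ separately commutes up to sign with the generators. Such a component either kills the highest weight vector, and then is zero, or has its image in lower weights. So the quotient of $M$ by the images of all these $T_N(x_{ij})$ is nonzero.

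Induce this quotient to $\hat U$, and project the highest weight vector to the subspace where $g_{2j-1}=\gamma_j$. We obtain a nonzero vector on which $\hat C$ acts by $C(u)$ and $Z_0$ acts by evaluation at a block matrix $S$, with $\kappa(S)={\rm Fr}(u)$.

Let $Z$ be the center of $A$. It is a domain, finite over $Z_0$. For $C\in\C[\Lambda]$ consider
$$
\phi=\kappa^*C-\widehat{{\rm Fr}^*C}\in Z.
$$
It Poisson commutes with $Z_0$, by Lemma 1 and because the Casimir elements are central for all $q$. So the constant term of its minimal polynomial over $Z_0$ is Poisson central. Generic leaves have codimension $r$, and hence this constant term is algebraic over $\kappa^*\C(\Lambda)$. By Proposition 2 it belongs to that field. It vanishes at the block matrices just obtained, which have dense image in $\Lambda$. Thus $\phi=0$.

We have obtained a homomorphism $\C[\cZ]\to Z$ of domains finite over $Z_0$. It is injective. The first ring has rank $N^r$ and the second has rank at most $N^r$. Since $\cZ$ is normal, the two rings coincide.

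The algebra $A$ is Cohen--Macaulay over $Z$ and has finite global dimension. So it is a hereditary order at each prime of height one. After strict henselization such an order is block triangular, say with $h$ blocks, and its dual bimodule is the $(1-h)$-th power of its radical. By Proposition 1 the order is isomorphic to its dual, so $h=1$. Thus $A$ is Azumaya in codimension one. Over the smooth locus $A$ is locally free, so the zeros of its discriminant form a divisor, which must be empty. Conversely, at an Azumaya point $Z$ has finite global dimension. (This argument follows the pattern of [18].)

If $\eps=-1$, conjugation by $g_i$ agrees with conjugation by $T_N(x_i)$. Hence the center of $U$ is central in $\hat U$, and $U$ and $A$ have the same PI degree. The rank of $A$ over $Z_0$ is $N^{n(n-1)/2}$, multiplied by $4^{\lfloor(n-1)/2\rfloor}$ if $\eps=-1$. Dividing it by $N^r$ gives $m^2$.\done

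\sect{5. ORDERS OVER THE CONE $Y$}

In this section the algebra $U$ plays no role. Let $R$ be the ring of $Y$ or of $Y\times\C^k$, in the graded, analytic local or complete local setting. By a {\it regular order} we mean a finite $R$-algebra $D$ which is a maximal Cohen--Macaulay module, has finite global dimension (graded global dimension in the first setting), and is Azumaya over the smooth locus. Let $\nu(y)$ be the number of simple modules of the fibre of $D$ at a point $y$. This is a constructible function.

The first lemma uses a familiar rigidity argument; compare the lifting of $\C^*$-actions to tilting bundles in [19].

\stat{Lemma 2}{The restriction to $Y\times0$ of a regular order on the germ $(Y\times\C^k,0)$ is a regular order. The completion of a regular order on $(Y,0)$ is the completion of a $\Z$-graded regular order over $\C[Y]$, after the grading of $\C[Y]$ is multiplied by a positive integer.}

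\pf We may pass to completions. Every derivation of $R$ lifts to $D$. Indeed, on the smooth locus it lifts locally, and two lifts differ by a section of $D/R$. This module is a direct summand of $D$, so it is maximal Cohen--Macaulay. The singular locus has codimension at least 3, so $H^1$ of $D/R$ on the smooth locus vanishes. Thus a lift exists on the smooth locus, and it extends because $D$ is reflexive.

If $t$ is a coordinate on $\C^k$, a lift of $\partial/\partial t$ gives $D\cong(D/tD)[[t]]$ by Taylor's formula. So $D/tD$ has finite global dimension. This proves the first assertion.

For the second, lift the Euler derivation of $Y$. Taking semisimple parts on the quotients $D/\mathfrak m^jD$, where $\mathfrak m$ is the maximal ideal of $R$, we may suppose that the lift is semisimple. Its eigenvectors span a finite $\C[Y]$-algebra, graded by $\C$, whose completion is $D$. Apply to the degrees a $\Q$-linear projection $\C\to\Q$ and clear denominators. The defining properties of a regular order descend from the completion, since $\C^*$ contracts $Y$ to 0.\done

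The next lemma is the key step. Its proof is a splitting by a trace, in the spirit of Higman's criterion and of [20].

\stat{Lemma 3}{Let $D$ be a graded regular order over $R=\C[Y]$, and let $f$ be a nonzero $W_\lambda$-invariant linear function on $\ft$. Then $D/fD$ has finite graded global dimension.}

\pf Choose a graded polynomial subring $R_0\subset R$ which has $f$ among its generators and over which $R$ is finite. Then $D$ is free over $R_0$. Since $R$ is Gorenstein, $\Hom_{R_0}(R,R_0)$ is freely generated over $R$ by a functional $\ell$. The reduced trace identifies $D$ with $\Hom_R(D,R)$, because both are reflexive and this holds on the smooth locus. So $\ell\circ{\rm trd}$ identifies the bimodule $D$ with $D^*=\Hom_{R_0}(D,R_0)$.

Write $\cO=\cO_{\tilde Y}$. The sheaf $\pi^*D$ is a right module over $\cO\otimes_{R_0}D$. Resolve it by modules of the form (vector bundle)$\,\otimes_{R_0}D$, and cut off the resolution at step $\dim\tilde Y$. As $\tilde Y$ is smooth, we obtain a bounded complex $\cE$ of vector bundles with a right $R_0$-linear action of $D$. There are maps of complexes of $D$-bimodules
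$$
D\otimes_{R_0}\cO\longrightarrow\cE^\vee\otimes_\cO\cE\longrightarrow D^*\otimes_{R_0}\cO .
$$
The first is the action. The second sends an endomorphism $\phi$ to the functional $a\mapsto{\rm str}(a\phi)$, where ${\rm str}$ is the alternating sum of traces. Computing at the generic point, we see that the composite sends 1 to $m\cdot{\rm trd}$, where $m^2$ is the rank of $D$.

Take derived global sections. Follow the second map by averaging over $W_\lambda$, which by (A) maps $R\Gamma(\tilde Y,\cO)$ to $R$, and then by $\ell$. The resulting map $D\to D^*$ is an isomorphism. Therefore $D$ is a direct summand of $R\Gamma(\tilde Y,\cE^\vee\otimes\cE)$ in the derived category of $D\otimes_{R_0}D^{\rm op}$-modules.

Now reduce modulo $f$, and denote reduction by a bar. By (A), the zero scheme $\bar Y$ of $f$ in $\tilde Y$ is smooth. Let $L$ and $L'$ be graded simple left and right $\bar D$-modules. Then $L'\otimes^{\bf L}_{\bar D}L$ is a direct summand of
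$$
R\Gamma\Bigl(\bar Y,\ (L'\otimes^{\bf L}_{\bar D}\bar\cE^\vee)\otimes^{\bf L}_{\cO_{\bar Y}}(\bar\cE\otimes^{\bf L}_{\bar D}L)\Bigr). \eqno(6)
$$
The complex $\bar\cE\otimes^{\bf L}_{\bar D}L=\cE\otimes^{\bf L}_DL$ has bounded coherent cohomology, since $L$ has finite projective dimension over $D$. The same holds for the other factor. As $\bar Y$ is smooth, (6) is bounded. Hence ${\rm Tor}_i^{\bar D}(L',L)=0$ for large $i$, and minimal graded projective resolutions of simple modules are finite.\done

Below, $\int\nu\,d\chi$ means $\sum_kk\,\chi(\nu^{-1}(k))$, where $\chi$ is the Euler characteristic with compact supports.

\stat{Lemma 4}{In the situation of Lemma 3, $\ \nu(0)=\int_{f=1}\nu\,d\chi$.}

\pf Let $E$ be an algebra finite over a finitely generated commutative $\C$-algebra. Let $G_*(E;\Z/p)$ be the $K$-theory of finitely generated $E$-modules, with coefficients modulo a large prime $p$. Invert the Bott element, and let ${\rm e}(E)$ be the Euler characteristic of the resulting 2-periodic groups. We claim that these groups are finite and that
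$$
{\rm e}(E)=\int\nu\,d\chi. \eqno(7)
$$
By localization and d\'evissage [21], ${\rm e}$ is additive for a closed subset of the base and its complement, and it is unchanged on dividing by a nilpotent ideal. By noetherian induction we may therefore assume that $E$ is an Azumaya algebra over a smooth affine variety $V$, which is finite \'etale over its image in the base. The right side of (7) is then $\chi(V)$. Only finitely many such algebras occur, so we may suppose that $p$ does not divide their ranks. Extension and restriction of scalars compose, in either order, to multiplication by the class of the vector bundle $E$, which is invertible modulo $p$. So ${\rm e}(E)={\rm e}(\C[V])$. By Thomason's comparison with topological $K$-theory [22], this is $\chi(V)$. This proves (7).

We now compute ${\rm e}(D/(f-1))$ by Quillen's method for filtered rings [21]. Put
$$
D'=D[t]/(f-t^{\deg f}),\qquad\deg t=1.
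$$
By Lemma 3, $D'/tD'$ has finite graded global dimension, and hence so has $D'$. For both algebras, graded $G$-theory is thus the $K$-theory of graded projective modules. In both cases there are $\nu(0)$ indecomposable graded projectives up to shift, and spaces of homomorphisms of degree zero are finite dimensional. For $\C$-algebras, $K$-theory modulo $p$ is unchanged on dividing by a nilpotent ideal [23]. So both groups are
$$
K_*(\C;\Z/p)\otimes\Z[\sigma^{\pm1}]^{\nu(0)},
$$
where $\sigma$ is the shift. In the localization sequence, the map from the graded $G$-theory of $D'/tD'$ to that of $D'$ is $1-\sigma$. The third term is the $G$-theory of $D'/(t-1)=D/(f-1)$. It is therefore $K_*(\C;\Z/p)^{\nu(0)}$, and (7) gives the lemma.\done

Now let $D$ be a regular order on the analytic germ $(Y,0)$. The group $K_0(D)$ of projective modules is free of rank $\nu(0)$. Let $F$ be the intersection of a small weighted ball in $Y$ with the fibre over a regular point of $\ft/W_\lambda$ sufficiently close to 0. By (A), $H^*(F)=H^*(\cB_e)$. The manifold $F$ lies in the smooth locus, so a projective $D$-module $Q$ restricts to a vector bundle on $F$. Define
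$$
c:K_0(D)\otimes\Q\to H^*(\cB_e),\qquad c(Q)=\ch(Q|_F).
$$

\stat{Theorem 2}{The image of $c$ is $H^*(\cB_e)^{W_\lambda}$. In particular $\nu(0)\ge\beta(0)$. If $W_\lambda$ fixes a nonzero vector of $\ft$, and $\nu=\beta$ on a punctured neighbourhood of $0$, then $\nu(0)=\beta(0)$.}

\pf The bundle $Q$ is defined over all nearby regular fibres. Hence $c(Q)$ is invariant under monodromy, that is, under $W_\lambda$. Conversely, let $\mathcal G$ be a coherent sheaf on $\tilde Y$. The $D$-module $D\otimes\pi_*\mathcal G$ has a finite projective resolution near 0. So the image of $c$ contains
$$
\ch(D|_F)\sum_{w\in W_\lambda}w\,\ch(\mathcal G).
$$
The first factor is invertible and invariant. By (B), these classes span all invariants.

Under the last hypothesis there is a function $f$ as in Lemma 3. Take the graded order given by Lemma 2. It has the same completion as $D$. Every prime of the analytic local ring lies under a prime of the completion, so the two orders have the same generic value of $\nu$ on each irreducible analytic germ at 0. Their functions $\nu$ therefore agree near 0. For the graded order $\nu$ is $\C^*$-invariant, and so is $\beta$. Thus $\nu=\beta$ on $Y\setminus0$. By Lemma 4 and (C),
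$$
\nu(0)=\int_{f=1}\beta\,d\chi=\sum_i(-1)^i\dim H^i\bigl(\pi^{-1}\{f=1\}\bigr)^{W_\lambda}.
$$
The set $\pi^{-1}\{f=1\}$ is the part of $\tilde Y$ over an affine hyperplane of $\ft$. By (A), restriction from $\tilde Y$ is an isomorphism on cohomology, and it commutes with $W_\lambda$. So the last sum is $\beta(0)$.\done

\sect{6. TRANSLATION OF CENTRAL CHARACTERS}

From now on $q^4\ne1$. For $z\in\cZ$, let $A_z$ be the restriction of $A$ to the germ $Y\times0$ of Proposition 2. By Theorem 1 and Lemma 2 it is a regular order. Let $c_z$ be its map $c$. The number $\nu(z)$ of simple $A$-modules with central character $z$ is the rank of $K_0(A_z)$. By Theorem 2,
$$
\nu(z)=\beta(z)\quad\hbox{if and only if}\quad c_z\hbox{ is injective}. \eqno(8)
$$

To compare different central characters we use an analogue of Jantzen's translation functors. Inside the algebra $\hat U$ for $n+1$ consider
$$
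\cV=\sum_{i=1}^n\hat Ux_{i,n+1}.
$$
By (1), (2) and the basis theorem, $\cV$ is a $\hat U$-bimodule, generated by $x_n$ and free of rank $n$ on each side. The left and right actions of $Z_0$ agree. If $\eps=-1$ and $n$ is even, then $\cV$ interchanges the two factors of $\hat U$.

A {\it step} from $u\in\T$ is the multiplication of one coordinate by $q$ or by $q^{-1}$.

\stat{Lemma 5}{At every point of the support of $\cV$, the left value of $\lambda$ is equal to the right value or is obtained from it by a step. For a generic right central character, each of the $2r$ steps occurs, and the corresponding summand of the fibre of $\cV$ has dimension $m^2$.}

\pf For $C\in\C[\Lambda]$ form the polynomial $p_C(t)=\prod(t-C(u'))$, where $u'$ runs over $u$ and its steps. Its coefficients lie in $\C[\Lambda]$. Let them act on the right, and substitute for $t$ the left action of $\hat C$. By the Gel'fand--Tsetlin formulas [3], the result of applying this operator to $x_n$ vanishes in every classical type representation of $U'_q({\rm so}_{n+1})$. When $q$ is a variable these representations separate elements, as one sees by letting $q\to1$. So the operator kills $x_n$ for all $q\ne\pm1$. This proves the first assertion.

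A generic fibre of $\cV$ has dimension $nm^2$. Each of its summands is a bimodule over two matrix algebras of size $m$. The variety $\cZ\times_\Lambda\T$ is irreducible and $\cW$ permutes the steps transitively. Hence all steps give summands of the same dimension $km^2$. From $2rk\le n$ we get $k\le1$.

If $k=0$, then all the $\hat C$ commute with $x_n$, because $\cV$ is torsion free. But the Gel'fand--Tsetlin formulas with generic complex entries define a representation at our value of $q$ as well, as in [6]. In it $x_n$ changes the value of $\lambda$. So $k=1$.\done

\stat{Proposition 3}{Let $z=(S,\lambda)$ and let $u\in\T$ lie over $\lambda$. Suppose that $u_j^4=1$ and $(qu_j)^2\ne u_k^{\pm2}$ for all $k\ne j$. Let $z'=(S,\lambda')$ be obtained by the step $u_j\mapsto qu_j$. Then $W_{\lambda'}\subset W_\lambda$, and $W_{\lambda'}$ fixes the $j$-th basis vector of $\C^r$. If $c_{z'}$ is injective, then so is $c_z$.}

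\pf Here $z'$ belongs to the other factor of $\hat U$ if there are two. Since $(qu_j)^4\ne1$, an element of $\cW$ fixing the new point does not touch the $j$-th coordinate. This gives the assertions on $W_{\lambda'}$.

We use the same slice $\cS\subset\cX$ for $z$ and $z'$. Let $R$ and $R'$ be the centers of $A_z$ and $A_{z'}$. The map $\ft/W_{\lambda'}\to\ft/W_\lambda$ makes $R'$ a free $R$-module of rank $k=[W_\lambda:W_{\lambda'}]$. Restrict $\cV$ to the germ of $\cS$, and let $P$ be its direct summand belonging to $z'$ on the left and to $z$ on the right. It is a projective left $A_{z'}$-module.

We have $\lambda'\ne\lambda$, and only one step leads from $\lambda'$ to $\lambda$. Indeed, such a step must change the $j$-th coordinate, and $(q^2u_j)^2\ne u_j^{\pm2}$. Since $P$ is torsion free, Lemma 5 shows that the right action of $R$ is the restriction of the left action of $R'$, and that $P$ has rank $m^2$ over $R'$. We obtain a homomorphism
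$$
A_z\otimes_RR'\longrightarrow{\rm End}_{A_{z'}}(P)^{\rm op}.
$$
Over the regular elements of $\cS$ it is a homomorphism of Azumaya algebras of equal rank, hence an isomorphism. Both sides are reflexive, so it is an isomorphism everywhere. Therefore, for a projective $A_z$-module $Q$,
$$
\Hom_{A_{z'}}(P,\,P\otimes_{A_z}Q)\cong Q\otimes_RR'\cong Q^{\oplus k}.
$$
By the Krull--Schmidt theorem, $Q\mapsto P\otimes_{A_z}Q$ induces an injection $K_0(A_z)\to K_0(A_{z'})$.

The manifolds $F$ for $z$ and $z'$ can be identified. On $F$ the algebra $A_z$ is Azumaya, so there is an isomorphism of vector bundles $P\otimes_\cO Q\cong(P\otimes_{A_z}Q)\otimes_\cO A_z$. Hence
$$
c_{z'}(P\otimes_{A_z}Q)=\ch(P|_F)\,\ch(A_z|_F)^{-1}\,c_z(Q).
$$
Thus the kernel of $c_z$ embeds in the kernel of $c_{z'}$.\done

\sect{7. THE NUMBER OF IRREDUCIBLE REPRESENTATIONS}

\stat{Theorem 3}{Let $q$ be a root of unity with $q^4\ne1$. For every $z\in\cZ$ the map
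$$
c_z:K_0(A_z)\otimes\Q\longrightarrow H^*(\cB_e)^{W_\lambda}
$$
is an isomorphism. In particular, $A$ has exactly $\dim H^*(\cB_e)^{W_\lambda}$ irreducible representations with central character $z$.}

\pf By (5) and (8) it suffices to prove that $\nu(z)=\beta(z)$. We use induction on $\dim\cS$, treating both factors of $\hat U$ together if there are two.

The number $\dim\cS$ is the dimension of the stabilizer of $S$ minus the dimension of the center of $H$. It is strictly smaller at all points of $Y\setminus0$ near 0. Indeed, at a nilpotent point of $\cS$ other than $e$ the stabilizer is smaller. At any other point the stabilizer is not larger, and the center is larger. So we may assume that $\nu=\beta$ on a punctured neighbourhood of 0 in $Y$, for every $\lambda$ over our matrix $S$. There are three cases.
\medskip

{\bf Case (a).} $W_\lambda$ fixes a nonzero vector of $\ft$. Then Theorem 2 applies.
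\medskip

{\bf Case (b).} There is no such vector, $a\le2$ and $b=0$. Then $W$ is a product of symmetric groups, and its only reflection subgroup without fixed vectors in $\ft$ is $W$ itself. So $Y=\cS$ is smooth, $A$ is Azumaya at $z$, and $\nu(z)=1=\beta(z)$. This includes the case $\dim\cS=0$.
\medskip

{\bf Case (c).} There is no such vector, and $a\ge3$ or $b\ge2$. Let $J$ be the set of indices of such a factor ${\rm SO}_a$ or ${\rm Sp}_b$. Then $J$ is nonempty and $\C^J\subset\ft$. By (4) we have $v_k^2=\eps^nu_k^{2N}$. So if $k\in J$ and $u_l^2\in q^{2\Z}u_k^{\pm2}$, then $l\in J$.

We claim that $u_k^4=1$ for all $k\in J$. Otherwise take the vector whose $l$-th coordinate is $1$ if $u_l^2=u_k^2$, is $-1$ if $u_l^2=u_k^{-2}$, and is 0 for the other $l$. It is a nonzero vector of $\C^J$ fixed by $W_\lambda$, a contradiction.

Since $q^4\ne1$, any $j\in J$ now satisfies the hypothesis of Proposition 3. The resulting point $z'$ lies over the same matrix $S$ and belongs to case (a). Hence $c_{z'}$ is injective, and so is $c_z$.\done

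We return to $U$. It is finite over a finitely generated central subalgebra, so all its irreducible representations are finite dimensional. By Theorem 1, every central character of $U$ is the restriction of a point $(S,\lambda)\in\cZ$. The {\it graph of $S$} has vertices $1,\dots,n$ and an edge $ij$ whenever $X_{ij}\ne0$.

\stat{Theorem 4}{Let $n\ge3$ and let $q$ be a root of unity with $q^4\ne1$. Consider the equivalence classes of irreducible representations of $U'_q({\rm so}_n)$ with the central character given by $(S,\lambda)$.

{\rm(i)} If $q$ has odd order, or if the graph of $S$ is connected, their number is $\dim H^*(\cB_e)^{W_\lambda}$.

{\rm(ii)} If $q$ has even order, then for every $S$ the number of their orbits under even sign changes is $\dim H^*(\cB_e)^{W_\lambda\times D_S}$.}

\pf For odd order this is Theorem 3. Let $\eps=-1$. Then $\hat U$ is a crossed product of $U$ with the abelian group $G=(\Z/2)^{n-1}$. The dual group acts on $\hat U$ by $g_i\mapsto\sigma_i\sigma_{i+1}g_i$. It acts on $S$ by congruence with ${\rm diag}(\sigma_i)$, and for even $n$ it multiplies $\zeta$ by $\prod\sigma_i$. So the stabilizer of $z$ in it is the image of $D_S$. By Theorem 1, its orbits on the central characters of $\hat U$ are the central characters of $U$.

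By Clifford theory, $G$-orbits of simple $U$-modules correspond bijectively to orbits of the dual group on simple $\hat U$-modules. The number in (ii) is therefore the number of $D_S$-orbits on simple $A$-modules with central character $z$. The group $D_S$ permutes the indecomposable projective $A_z$-modules in the same way, so this number is $\dim(K_0(A_z)\otimes\Q)^{D_S}$. The isomorphism $c_z$ commutes with $D_S$. This proves (ii).

If the graph of $S$ is connected, then $D_S\subset\{\pm1\}$ acts trivially on $\cB_e$. For each edge $ij$, the element $T_N(x_{ij})$ is invertible in our representations and implements conjugation by $g_{ij}$. These conjugations generate all even sign changes. So each orbit in (ii) is a single equivalence class, and (i) follows.\done

The first assertion of Theorem 2 and the proof just given do not use the condition $q^4\ne1$. For $q=\pm{\rm i}$ the numbers in Theorem 4 are therefore lower bounds.

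\sect{8. EXAMPLES}

Let $S=1$. Then $H={\rm SO}_n$ and $e=0$. The space $H^*(\cB_e)$ is the regular representation of $W$, and $D_S$ acts trivially on it. Both formulas of Theorem 4 give $[W:W_\lambda]$.

For instance, let $n=5$, let 4 divide the order of $q$, and take $u=(1,{\rm i})$. By (4), this value of $\lambda$ lies over $S=1$. The group $W_\lambda$ is generated by the two coordinate reflections, so it is not a parabolic subgroup of $W$. Up to even sign changes there are two irreducible representations with this central character.

Now let $n=6$, and let $S_0$ have all entries above the diagonal equal to 2. The matrix $S_0+S_0^T$ has rank one, so $H={\rm Sp}_6$ and the nilpotent element is minimal. By the transversality proved in Proposition 2, there are matrices $S\in\cX$ close to $S_0$ with the same $H$ and with $e$ of Jordan type $(4,2)$. Their graphs are connected. The Springer fibre is a tree of four projective lines, and its Euler characteristic is 5. Thus for every $\lambda$ over such an $S$ with $W_\lambda=1$, the algebra $U'_q({\rm so}_6)$ has exactly five irreducible representations. Since $|W|=48$, this number is not the size of a Weyl group orbit of highest weights.

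\sect{REFERENCES}

{\small
\begin{list}{}{\setlength{\leftmargin}{2.3em}\setlength{\labelwidth}{1.9em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item[{[1]}] A. M. Gavrilik and A. U. Klimyk, Lett. Math. Phys. {\bf 21} (1991), 215.
\item[{[2]}] M. Havl\'\i\v cek, A. U. Klimyk and S. Po\v sta, Representations of the $q$-deformed algebra $U'_q({\rm so}_4)$, J. Math. Phys. {\bf 42} (2001).
\item[{[3]}] N. Z. Iorgov and A. U. Klimyk, Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q({\rm so}_n)$, arXiv:math/0702482.
\item[{[4]}] H. Wenzl, On representations of $U'_q{\rm so}_n$, arXiv:1805.06268.
\item[{[5]}] M. Havl\'\i\v cek, A. U. Klimyk and S. Po\v sta, Central elements of the algebras $U'_q({\rm so}_m)$ and $U_q({\rm iso}_m)$, arXiv:math/9911130.
\item[{[6]}] N. Z. Iorgov and A. U. Klimyk, The nonstandard deformation $U'_q({\rm so}_n)$ for $q$ a root of unity, arXiv:math/0007105.
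\item[{[7]}] M. Havl\'\i\v cek and S. Po\v sta, On the classification of irreducible finite-dimensional representations of $U'_q({\rm so}_3)$ algebra, J. Math. Phys. {\bf 42} (2001).
\item[{[8]}] J. Song and W. Zhang, Representations of quantum symmetric pairs at roots of unity, arXiv:2601.19670.
\item[{[9]}] C. De Concini, V. G. Kac and C. Procesi, Quantum coadjoint action, J. Amer. Math. Soc. {\bf 5} (1992).
\item[{[10]}] R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, Localization of modules for a semisimple Lie algebra in prime characteristic, Ann. of Math. {\bf 167} (2008).
\item[{[11]}] E. Backelin and K. Kremnizer, Localization for quantum groups at a root of unity, J. Amer. Math. Soc. {\bf 21} (2008).
\item[{[12]}] I. Losev, A. Tsymbaliuk and T. Vu, On De Concini--Kac forms of quantum groups, arXiv:2601.06696.
\item[{[13]}] M. Van den Bergh, Non-commutative crepant resolutions, in: The Legacy of Niels Henrik Abel, Springer, 2004.
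\item[{[14]}] M. Ugaglia, On a Poisson structure on the space of Stokes matrices, Int. Math. Res. Not. (1999); A. I. Molev and E. Ragoucy, Symmetries and invariants of twisted quantum algebras and associated Poisson algebras, arXiv:math/0701902.
\item[{[15]}] P. Slodowy, Four Lectures on Simple Groups and Singularities, Utrecht, 1980; W. Borho and R. MacPherson, Partial resolutions of nilpotent varieties, Ast\'erisque {\bf 101--102} (1983).
\item[{[16]}] C. De Concini, G. Lusztig and C. Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, J. Amer. Math. Soc. {\bf 1} (1988).
\item[{[17]}] A. M. Gavrilik and N. Z. Iorgov, On the Casimir elements of $q$-algebras $U'_q({\rm so}_n)$ and their eigenvalues in representations, arXiv:math/9911201, Theorems 1 and 2.
\item[{[18]}] K. A. Brown and K. R. Goodearl, Homological aspects of noetherian PI Hopf algebras and irreducible modules of maximal dimension, J. Algebra {\bf 198} (1997).
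\item[{[19]}] D. Kaledin, Derived equivalences by quantization, Geom. Funct. Anal. {\bf 17} (2008).
\item[{[20]}] S. J. Kov\'acs, A characterization of rational singularities, Duke Math. J. {\bf 102} (2000).
\item[{[21]}] D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. {\bf 341}, Springer, 1973.
\item[{[22]}] R. W. Thomason, Algebraic $K$-theory and \'etale cohomology, Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985).
\item[{[23]}] C. Weibel, Mayer--Vietoris sequences and mod $p$ $K$-theory, Lecture Notes in Math. {\bf 966}, Springer, 1982.
\end{list}}

\end{document}
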